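\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}
\newcommand{\K}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}

\title[The mixed moment of $\mathrm{GL}_3$ and $\mathrm{GL}_1$ twists]{A short evaluation of the mixed moment of $\mathrm{GL}_3$ and $\mathrm{GL}_1$ twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a Hecke--Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$. We give a short proof of the asymptotic formula of Li, Li and Lin for the average of $L(1/2,F\times\chi)\overline{L(1/2,\chi)}$ over primitive characters to squarefree moduli $q_1q_2$, with a slightly smaller error term. Apart from the standard properties of the $L$-functions, the proof uses only the classical large sieve and Weil's bound for Kloosterman sums.
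\end{abstract}

\maketitle

\section{Introduction}

A common way to show that some Dirichlet twist of an automorphic $L$-function is non-zero at the central point is to evaluate the first moment of the twists. In degree three and four this has been done with an additional average over the modulus. Luo \cite{Luo} treated degree three using factorable moduli, and Blomer--Li \cite{BLi} removed the need for a factorization. In degree four, Radziwi\l\l--Yang \cite{RY} obtained a logarithmic saving for specially constructed moduli.

Li--Li--Lin \cite{LLL} saved a power for the degree four product $L(1/2,F\times\chi)\overline{L(1/2,\chi)}$, where $F$ is a Hecke--Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$. Their proof has three parts. These rest on the asymptotic large sieve \cite{CIS}, on a refinement of the spectral bounds of Deshouillers--Iwaniec \cite{DI}, and on an estimate of Bombieri--Sperber \cite{BS} for exponential sums in three variables. Ghosh--Mitra \cite{GM} have obtained a power saving for the average over all moduli, and Sharma \cite{Sh} has treated a mixed moment of degree six. Both papers use the Kuznetsov formula.

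Here we prove the theorem of \cite{LLL} without any of these tools. Let $Q_1,Q_2>0$ and $Q=Q_1Q_2$. Let $\mathcal Q$ be the family of squarefree products
\[
q=q_1q_2,\qquad Q_1/2\le q_1\le 2Q_1,\quad Q_2\le q_2\le 2Q_2,
\]
indexed by the pairs $(q_1,q_2)$. We write $\sum^\flat$ for a sum over the even primitive characters modulo $q$, $\phi^\flat(q)$ for their number, and $\chi_0$ for the principal character modulo $q$. Put
\[
\mathcal M(q)=\sumflat_{\chi\bmod q}L(1/2,F\times\chi)\overline{L(1/2,\chi)}.
\]

\begin{theorem}\label{main}
For every smooth $\Psi$ supported in $[1,2]$ and every $\varepsilon>0$,
\[
\sum_{q\in\mathcal Q}\Psi\Big(\frac qQ\Big)\mathcal M(q)=\sum_{q\in\mathcal Q}\Psi\Big(\frac qQ\Big)\phi^\flat(q)L(1,F\times\chi_0)+O\Big(Q^{15/8+\varepsilon}Q_2^{1/2}+\frac{Q^{2+\varepsilon}}{Q_2^{1/4}}\Big).
\]
\end{theorem}

This is \cite[Theorem 1.1]{LLL} with $Q_2^{1/2}$ in place of $Q_2^{9/16}$. It saves a power of $Q$ for $Q^\delta\le Q_2\le Q^{1/4-\delta}$, whereas the range in \cite{LLL} ends at $Q^{2/9-\delta}$.

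The counting of the moduli needs a comment, because a squarefree number can have several divisors in $[Q_2,2Q_2]$. In \cite{LLL} the family $\mathcal Q$ is described as a set without multiplicity, but the proof sums over all pairs $(q_1,q_2)$; see \S6.1 and the beginning of \S7 there. So the formula established in that paper counts $q$ once for each factorization, as Theorem \ref{main} does. The same convention is stated explicitly in \cite{Sh}. Our method also gives a bound that is insensitive to the convention, and in fact allows arbitrary bounded weights.

\begin{theorem}\label{abs}
For every $\varepsilon>0$,
\[
\sum_{\substack{q\in\mathcal Q\\ Q\le q\le 2Q}}\big|\mathcal M(q)-\phi^\flat(q)L(1,F\times\chi_0)\big|\ll Q^{67/34+\varepsilon}Q_2^{11/34}+\frac{Q^{2+\varepsilon}}{Q_2^{1/4}}.
\]
\end{theorem}

The second term dominates for $Q_2\le Q^{2/39}$, so in that range Theorem \ref{main} also holds with each modulus counted exactly once. We do not prove this variant for larger $Q_2$, and as far as we can see the argument of \cite{LLL} does not give it either. Theorem \ref{abs} is a supplement. It uses a subconvexity bound, and it plays no part in the proof of Theorem \ref{main}.

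Several of the ideas below are borrowed. The use of a factor of the modulus in the Cauchy--Schwarz inequality is due to Luo \cite{Luo}. It appears in \cite{RY}, \cite[\S7.2]{LLL} and \cite{Sh}, and Lemma \ref{bilinear} follows these works, except that Parseval's identity replaces the bound for three-variable exponential sums. Treating $e(n/q)$ as an archimedean oscillation is familiar from work on the second moment of Dirichlet $L$-functions \cite{HB,Con}. The exponential smoothing in Lemma \ref{afe} is in the manner of Ramachandra \cite{Ra}.

\vspace{2ex}
\textbf{Notation.}
The condition $n\sim N$ stands for $N\le n\le 2N$, and $e(x)=e^{2\pi ix}$. A star restricts a sum to primitive characters or to reduced residues, and $\phi^*(q)$ is the number of primitive characters modulo $q$. For primitive $\chi\bmod q$ we put $\epsilon_\chi=\tau(\chi)/\sqrt q$, where $\tau(\chi)$ is the Gauss sum. The value of $\varepsilon>0$ may change between occurrences, and implied constants may depend on $\varepsilon$, $F$ and $\Psi$. We assume that $Q$ is large and that $1/2\le Q_2\le 2Q$, since otherwise both theorems are trivial. A squarefree $q\sim Q$ occurs in $\mathcal Q$ exactly
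\[
\nu(q)=\#\{r\mid q: r\sim Q_2\}
\]
times, because the condition on $q_1$ is then automatic.

\section{Proof sketch}

This section is only a guide, and we ignore the primitivity conditions in it. We first use the functional equation of $L(s,\chi)$ to remove the complex conjugate. We then apply a single approximate functional equation to $L(s,F\times\chi)L(s,\chi)=\sum\beta(n)\chi(n)n^{-s}$. For a parameter $T$ somewhat larger than $q$, this gives $\mathcal M(q)=P_1(q)+P_2(q)$ with
\[
P_1(q)\approx\sqrt q\sum_{n\le qT}\frac{\beta(n)}{\sqrt n}\cos\frac{2\pi n}{q},\qquad
P_2(q)\approx\sqrt q\sum_{n\le q^3/T}\frac{\overline{\beta(n)}}{\sqrt n}\operatorname{Kl}_3(\pm n;q).
\]

The whole of $P_2$ is shorter than $q^2$, so Luo's method applies to all of it. Its sum over $q$ is at most about $Q^{5/2}(Q_2/T)^{1/2}+Q^2Q_2^{-1/4}$. No range is left over that would call for spectral theory.

The sum $P_1$ is longer than $q^2$, but it depends smoothly on $q$. The Mellin transform of the cosine turns it into
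\[
\frac q2L(1,F)+\sqrt q\int_{-T}^{T}L(\tfrac12+it,F)\zeta(\tfrac12+it)q^{it}G(t)\,dt,\qquad G(t)\ll(1+|t|)^{-1/2}.
\]
The sum over $q_1$ produces a second zeta factor, and the sum over $q_2$ produces a short Dirichlet polynomial. The fourth moment of $\zeta$ and the large sieve bound for the second moment of $L(s,F)$ now bound the error by $QT^{3/4}Q_2^{1/2}$. This step replaces divisor switching, and it already saves a power. Dirichlet's hyperbola method improves the bound to $QT^{3/4}+Q^{5/4}(TQ_2)^{1/2}$, and we take $T=Q^{5/4}$.

Section \ref{sec:setup} reduces Theorem \ref{main} to one proposition for each of $P_1$ and $P_2$, and Section \ref{sec:prelim} recalls the mean value estimates. The two propositions are proved in Sections \ref{sec:P1} and \ref{sec:P2}. Theorem \ref{abs} is proved in Section \ref{sec:abs}.

\section{Set up and key propositions}\label{sec:setup}

We use the following standard facts, for which see \cite[Chapters 6, 7 and 12]{G}. Let $\lambda(n)=A_F(1,n)$. Then, with $x_p=\chi(p)p^{-s}$,
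\[
L(s,F\times\chi)=\sum_{n\ge1}\frac{\lambda(n)\chi(n)}{n^s}=\prod_p\big(1-\lambda(p)x_p+\overline{\lambda(p)}x_p^2-x_p^3\big)^{-1}.
\]
For primitive $\chi\bmod q$ this function is entire, grows polynomially in vertical strips, and has a functional equation of conductor $q^3$. The root number is $\epsilon_\chi^3$ when $\chi$ is even. Put $\beta=\lambda*1$ and
\[
D(s,\chi)=L(s,F\times\chi)L(s,\chi)=\sum_{n\ge1}\frac{\beta(n)\chi(n)}{n^s}.
\]
The Rankin--Selberg bound and the divisor bound give
\begin{equation}\label{RS}
\sum_{n\le x}|\lambda(n)|^2\ll x,\qquad \sum_{n\le x}|\beta(n)|^2\ll x^{1+\varepsilon}.
\end{equation}
For even primitive $\chi$ and $\Re s>1/2$, the two functional equations combine to
\begin{equation}\label{FE}
D(\tfrac12-s,\chi)=\epsilon_\chi^4q^{4s}\gamma(s)\sum_{n\ge1}\frac{\overline{\beta(n)\chi(n)}}{n^{1/2+s}},\qquad
\gamma(s)=\prod_{j=0}^3\frac{\Gamma_{\mathbb R}(\frac12+s+\alpha_j)}{\Gamma_{\mathbb R}(\frac12-s-\alpha_j)}.
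\end{equation}
Here $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, $\alpha_0=0$, and $\alpha_1,\alpha_2,\alpha_3$ are the Langlands parameters of $F$. Since $|\Re\alpha_j|<1/2$, the function $\gamma$ is holomorphic in $\Re s>0$, with polynomial growth in vertical strips. Finally, for primitive characters $\chi_1,\chi_2$ to coprime moduli $m_1,m_2$ we have
\begin{equation}\label{gauss}
\tau(\chi_1\chi_2)=\chi_1(m_2)\chi_2(m_1)\tau(\chi_1)\tau(\chi_2).
\end{equation}

From now on $T$ is a parameter with $Q\le T\le Q^{3/2}$.

\begin{lemma}\label{afe}
For $q>1$ we have $\mathcal M(q)=P_1(q)+P_2(q)$, where
\begin{align*}
P_1(q)&=\sum_{n\ge1}\frac{\beta(n)}{\sqrt n}e^{-2\pi n/(qT)}\sumflat_{\chi\bmod q}\overline{\epsilon_\chi}\,\chi(n),\\
P_2(q)&=\sum_{n\ge1}\frac{\overline{\beta(n)}}{\sqrt n}W\Big(\frac{nT}{2\pi q^3}\Big)\sumflat_{\chi\bmod q}\epsilon_\chi^3\,\bar\chi(n),
\end{align*}
and, for any $0<\kappa<1$,
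\begin{equation}\label{Wdef}
W(y)=-\frac1{2\pi i}\int_{(\kappa)}\gamma(s)\Gamma(-s)y^{-s}\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=qT/2\pi$. Move the line in $\frac1{2\pi i}\int_{(1)}D(\frac12+s,\chi)\Gamma(s)X^s\,ds$ to $\Re s=-3/4$, and then replace $s$ by $-s$. This gives
\[
\sum_{n\ge1}\frac{\beta(n)\chi(n)}{\sqrt n}e^{-n/X}=D(\tfrac12,\chi)+\frac1{2\pi i}\int_{(3/4)}D(\tfrac12-s,\chi)\Gamma(-s)X^{-s}\,ds.
\]
Insert \eqref{FE}, multiply by $\overline{\epsilon_\chi}$ and sum over $\chi$. The lemma follows because $\overline{L(1/2,\chi)}=\overline{\epsilon_\chi}L(1/2,\chi)$.
\end{proof}

The next identity extracts the factor $e(n/q)$ from the character sum in $P_1$.

\begin{lemma}\label{charsum}
If $q$ is squarefree and $(n,q)=1$, then
\[
\sumstar_{\chi\bmod q}\tau(\bar\chi)\chi(n)=\frac{e(n/q)}{\phi(q)}\sum_{dk=q}d\,\phi^*(d)\sumstar_{\psi\bmod k}\overline{\tau(\psi)}\,\psi(n)\bar\psi(d).
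\]
\end{lemma}

\begin{proof}
For $p\mid q$ let $n_p\equiv n\overline{(q/p)}\bmod p$, so that $\prod_{p\mid q}e(n_p/p)=e(n/q)$. By \eqref{gauss} and orthogonality, the left side equals
\[
\prod_{p\mid q}\Big((p-1)e\Big(\frac{n_p}p\Big)+1\Big)=e\Big(\frac nq\Big)\prod_{p\mid q}\Big(p-1+e\Big(-\frac{n_p}p\Big)\Big).
\]
Expanding the last exponential in multiplicative characters gives
\[
p-1+e\Big(-\frac{n_p}p\Big)=\frac1{p-1}\Big(p(p-2)+\sumstar_{\psi\bmod p}\overline{\tau(\psi)}\psi(n_p)\Big).
\]
Now multiply out, using $\phi^*(p)=p-2$ and \eqref{gauss}.
\end{proof}

Write $E(q)=P_1(q)-\phi^\flat(q)L(1,F\times\chi_0)$.

\begin{prop}\label{P1}
If $T=Q^{5/4}$, then
\[
\sum_{q\in\mathcal Q}\Psi\Big(\frac qQ\Big)E(q)\ll Q^{15/8+\varepsilon}Q_2^{1/2}+Q^{31/16+\varepsilon}.
\]
\end{prop}

\begin{prop}\label{P2}
If $Q\le T\le Q^{3/2}$, then
\[
\sum_{\substack{q\in\mathcal Q\\ q\sim Q}}|P_2(q)|\ll Q^{5/2+\varepsilon}\Big(\frac{Q_2}T\Big)^{1/2}+\frac{Q^{2+\varepsilon}}{Q_2^{1/4}}.
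\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T=Q^{5/4}$ and add the two bounds. The term $Q^{31/16+\varepsilon}$ can be dropped, since
\[
Q^{31/16}\le Q^{47/24}=\big(Q^{15/8}Q_2^{1/2}\big)^{1/3}\big(Q^2Q_2^{-1/4}\big)^{2/3}.\qedhere
\]
\end{proof}

\section{Preliminaries}\label{sec:prelim}

For $K,U\ge1$ and a function $H(t,\psi)$, we use the norms
\[
\|H\|_p=\Big(\frac1{K^2U}\sum_{k\le K}\ \sumstar_{\psi\bmod k}\int_{-U}^U|H(t,\psi)|^p\,dt\Big)^{1/p}.
\]
The first lemma is due to Gallagher \cite{Ga}; see also \cite[Chapter 7]{IK}.

\begin{lemma}[Hybrid large sieve]\label{LS}
For any complex numbers $a_n$,
\[
\Big\|\sum_{n\le N}a_n\psi(n)n^{-it}\Big\|_2^2\ll\Big(1+\frac N{K^2U}\Big)\sum_{n\le N}|a_n|^2.
\]
\end{lemma}

It has the following well-known consequence.

\begin{lemma}\label{moments}
For fixed $\sigma\in[1/2,3/4]$ and any real $y$,
\begin{align*}
\|L(\sigma+it+iy,\psi)\|_4&\ll(1+|y|)(KU)^\varepsilon,\\
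\|L(\sigma+it+iy,F\times\psi)\|_2&\ll(1+|y|)(KU)^\varepsilon\big(1+(U/K)^{1/4}\big).
\end{align*}
\end{lemma}

\begin{proof}
After enlarging $U$ to $U(1+|y|)$, it suffices to treat $y=0$. Let $\mathcal L(s,\psi)=\sum a(n)\psi(n)n^{-s}$ be $L(s,\psi)^2$ or $L(s,F\times\psi)$, of degree $m=2$ or $3$. In the approximate functional equation \cite[Theorem 5.3]{IK}, truncate both sums at $X=(KU)^{m/2+\varepsilon}$, and then insert the Mellin integrals that define the weights. For $k\le K$ and $|t|\le U$ this gives
\[
\mathcal L(\sigma+it,\psi)\ll1+(KU)^\varepsilon\sum_{\xi\in\{\sigma,1/2\}}\int_{\mathbb R}\Big|\sum_{n\le X}\frac{a(n)\psi(n)}{n^{\xi+\varepsilon+it+iv}}\Big|e^{-|v|}\,dv.
\]
By Lemma \ref{LS} and \eqref{RS}, we get $\|\mathcal L\|_2^2\ll(KU)^\varepsilon\big(1+(KU)^{m/2}/(K^2U)\big)$.
\end{proof}

\section{Proof of Proposition \ref{P1}}\label{sec:P1}

Fix $\eta>0$, small in terms of $\varepsilon$, and put $\sigma=1/2+\eta$. Factors $Q^{O(\eta)}$ are absorbed into $Q^\varepsilon$.

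\subsection{The main term}\label{sec:mellin}

In this subsection $T\in[Q,Q^{3/2}]$ is arbitrary, and $w(q)\ll Q^\varepsilon$ is any weight supported on squarefree $q\sim Q$.

Let $\psi$ be a primitive character modulo $k$. Let $f=f_{s,\psi}$ be the multiplicative function, supported on squarefree numbers, with
\[
f(p)=\frac{p-2}{p-1}(1-x)\big(1-\lambda(p)x+\overline{\lambda(p)}x^2-x^3\big),\qquad x=\frac{\psi(p)}{p^{1/2+s}}.
\]
For $\Re s\ge0$ we have $|f(p)-1|\le\rho(p)$, where $\rho(p)=C(1+|\lambda(p)|)p^{-1/2}$ and $C$ is an absolute constant. By \eqref{RS},
\begin{equation}\label{rho}
\rho(p)\ll1,\qquad\sum_p\rho(p)p^{-\sigma}<\infty.
\end{equation}
With $z_\pm=2\pi(T^{-1}\mp i)$, put
\begin{align*}
G_\psi(s)&=\tfrac12\Gamma(s)\big(z_+^{-s}+\psi(-1)z_-^{-s}\big),\\
S(s,\psi)&=\sqrt k\sum_{d}w(dk)(dk)^{1/2+s}f(d)\bar\psi(d).
\end{align*}
Since $|\arg z_\pm|\le\pi/2-1/(2T)$, Stirling's formula gives
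\begin{equation}\label{Gbound}
G_\psi(s)\ll(1+|t|)^{\Re s-1/2}e^{-|t|/(2T)},\qquad t=\operatorname{Im}s,
\end{equation}
for $\Re s$ in a fixed compact subset of $(0,\infty)$. For a function $H(s,\psi)$ define
\[
I(H)=\sum_{k\le2Q}\ \sumstar_{\psi\bmod k}\frac{\overline{\epsilon_\psi}}{k\phi(k)}\cdot\frac1{2\pi i}\int_{(\eta)}G_\psi(s)H(\tfrac12+s,\psi)S(s,\psi)\,ds.
\]

\begin{lemma}\label{integral}
We have $\sum_qw(q)E(q)=I(D)+O(Q^{1+\varepsilon})$.
\end{lemma}

\begin{proof}
The character sum in $P_1(q)$ equals $\frac1{2\sqrt q}\sum_\pm\sum^*_\chi\tau(\bar\chi)\chi(\pm n)$, and it vanishes unless $(n,q)=1$. Apply Lemma \ref{charsum}, followed by
\[
e\Big(\pm\frac nq\Big)e^{-2\pi n/(qT)}=e^{-nz_\pm/q}=\frac1{2\pi i}\int_{(1)}\Gamma(s)\Big(\frac{nz_\pm}q\Big)^{-s}ds.
\]
The sum over $n$ is then evaluated by
\[
\frac{\phi^*(d)}{\phi(d)}\sum_{(n,d)=1}\frac{\beta(n)\psi(n)}{n^{1/2+s}}=f(d)D(\tfrac12+s,\psi).
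\]
Hence $\sum_qw(q)P_1(q)$ equals the expression defining $I(D)$, with the integral taken over $\Re s=1$.

Move this line to $\Re s=\eta$. The only pole is at $s=1/2$ in the term $k=1$, and it contributes
\[
G_1(\tfrac12)L(1,F)\sum_qw(q)\,qf_{1/2,1}(q)=G_1(\tfrac12)\sum_qw(q)\phi^*(q)L(1,F\times\chi_0).
\]
Here $G_1(\frac12)=\sqrt\pi\,\Re(z_+^{-1/2})=\frac12+O(1/T)$. The lemma follows from $\phi^*(q)=2\phi^\flat(q)+O(1)$ and $L(1,F\times\chi_0)\ll Q^\varepsilon$.
\end{proof}

Suppose that $H(\sigma+it,\psi)$ is bounded by a fixed power of $Q(1+|t|)$. By \eqref{Gbound}, the range $1+|t|>Q^\eta T$ makes a negligible contribution to $I(H)$. Splitting $k$ and $1+|t|$ into dyadic ranges, we obtain
\begin{equation}\label{dyadic}
I(H)\ll1+Q^\varepsilon\max_{\substack{1\le K\le2Q\\1\le U\le Q^\eta T}}U^{1/2}\big\|H(\sigma+it,\psi)S(\eta+it,\psi)\big\|_1.
\end{equation}

\subsection{The sum over the moduli}

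For the rest of this section, let $T=Q^{5/4}$ and $w(q)=\mu^2(q)\nu(q)\Psi(q/Q)$. For real $y$ and $\theta$ put
\[
L_y=L(\sigma+it+iy,\psi),\qquad B_{y,\theta}=\sum_{r\le2Q_2}\frac{\psi(r)e(r\theta)}{r^{\sigma+it+iy}}.
\]

\begin{lemma}\label{Sbound}
For $k\le 2Q$ and real $t$,
\[
S(\eta+it,\psi)\ll Q^{1+\varepsilon}\int_{\mathbb R}\int_{-1/2}^{1/2}|L_yB_{y,\theta}|\,\frac{\min(Q_2,|\theta|^{-1})}{(1+|y|)^3}\,d\theta\,dy+\frac{\mathbf 1_{k=1}Q^{3/2+\varepsilon}}{(1+|t|)^{10}}.
\]
\end{lemma}

\begin{proof}
Let $s=\eta+it$. We may assume that $k$ is squarefree, as otherwise $S=0$. The factor $f(d)\bar\psi(d)$ then vanishes unless $dk$ is squarefree. Write each divisor counted by $\nu(dk)$ as $jr$, with $j\mid k$ and $d=rc$. This gives
\[
S(s,\psi)=\sqrt k\sum_{j\mid k}\sum_{r\sim Q_2/j}\sum_{c\ge1}f(rc)\bar\psi(rc)(rck)^{1/2+s}\Psi\Big(\frac{rck}Q\Big).
\]
By M\"obius inversion in two variables, $f(rc)=\sum_{a\mid r,\,b\mid c}g(a,b)$, where $g$ is multiplicative and
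\[
\sum_{m,n\ge0}g(p^m,p^n)X^mY^n=\big(1+f(p)(X+Y)\big)(1-X)(1-Y).
\]
This polynomial has bounded coefficients, and its linear part is $(f(p)-1)(X+Y)$. So \eqref{rho} shows that, uniformly in $t$ and $\psi$,
\begin{equation}\label{gsum}
\sum_{a,b}\frac{|g(a,b)|}{(ab)^\sigma}\le\prod_p\big(1+2\rho(p)p^{-\sigma}+O(p^{-2\sigma})\big)\ll1.
\end{equation}

Let $\widetilde\Psi$ be the Mellin transform of $\Psi$, which is entire and decays rapidly in vertical strips. With $u=v-s-1/2$, Mellin inversion gives
\[
S(s,\psi)=\frac{\sqrt k}{2\pi i}\int_{(2)}\widetilde\Psi(v)\frac{Q^v}{k^u}L(u,\bar\psi)\sum_{j\mid k}\sum_{a,b}\frac{g(a,b)\bar\psi(ab)}{(ab)^u}\sum_{r\sim Q_2/(aj)}\frac{\bar\psi(r)}{r^u}\,dv.
\]
Move the line to $v=1+2\eta-iy$ with $y\in\mathbb R$, so that $\bar u=\sigma+it+iy$. When $k=1$ we cross a pole at $v=s+3/2$, which accounts for the last term in the lemma. On the new line we have $|L(u,\bar\psi)|=|L_y|$. Detecting the range of $r$ with additive characters shows that the $r$-sum is
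\[
\ll\int_{-1/2}^{1/2}|B_{y,\theta}|\min(Q_2,|\theta|^{-1})\,d\theta,
\]
uniformly in $a$ and $j$. The lemma now follows from \eqref{gsum}.
\end{proof}

\subsection{The error term}

Let $M=Q^{1/2}$ and $N=Q^{7/4+\eta}$, so that $MN=Q^{1+\eta}T$. Fix a smooth function $V$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
A(s,\psi)=\sum_{n\ge1}\frac{\lambda(n)\psi(n)}{n^s}V\Big(\frac nN\Big),\qquad Z(s,\psi)=\sum_{m\le M}\frac{\psi(m)}{m^s}.
\]
The Mellin transform $\widetilde V$ decays rapidly in vertical strips. Its only pole is a simple one at $0$, with residue $1$. As $L(s,F\times\psi)$ is entire,
\begin{equation}\label{Amellin}
A(s,\psi)=\frac1{2\pi i}\int_{(\eta)}L(s+v,F\times\psi)\widetilde V(v)N^v\,dv.
\end{equation}
Abbreviate $L_F=L(s,F\times\psi)$ and $L=L(s,\psi)$, and decompose
\[
D=D^\sharp+(L_F-A)(L-Z),\qquad D^\sharp=AL+(L_F-A)Z.
\]

We first show that $I(D-D^\sharp)\ll1$. Move the line of integration to $\Re s=J$, where $J$ is a large constant. The Dirichlet series $D-D^\sharp$ is supported on $n>MN$. So by \eqref{Gbound} the new line contributes
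\[
\ll_J Q^{O(1)}(QT/MN)^J=Q^{O(1)-\eta J},
\]
where the $O(1)$ is independent of $J$. The residue at $s=1/2$ for $k=1$ contains the factor $L(1,F)-A(1,1)$. This factor is $O(N^{-J})$, as one sees by moving the line in \eqref{Amellin} to the left.

It remains to bound $I(D^\sharp)$, for which we use \eqref{dyadic} and Lemma \ref{Sbound}. For $k=1$, the convexity bound, \eqref{Amellin} and $Z\ll M^{1/2}$ give $D^\sharp(\sigma+it,1)\ll Q^{1/4+\varepsilon}(1+|t|)^2$. The last term of Lemma \ref{Sbound} therefore contributes $O(Q^{7/4+\varepsilon})$, and
\begin{equation}\label{reduced}
I(D)\ll Q^{7/4+\varepsilon}+Q^{1+\varepsilon}\sup_{K,U,y,\theta}\frac{U^{1/2}}{1+|y|}\|D^\sharp L_yB\|_1.
\end{equation}
Here $B=B_{y,\theta}$, the ranges of $K$ and $U$ are those in \eqref{dyadic}, and $D^\sharp,A,Z,L,L_F$ are evaluated at $\sigma+it$. By H\"older's inequality,
\[
\|D^\sharp L_yB\|_1\le\|L_y\|_4\Big(\|A\|_2\|L\|_4\|B\|_\infty+\|L_F-A\|_2\|ZB\|_4\Big).
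\]
Trivially $\|B\|_\infty\ll Q_2^{1/2}$. Lemma \ref{moments} and \eqref{Amellin} give
\[
\|L_y\|_4\ll(1+|y|)Q^\varepsilon,\qquad\|L\|_4\ll Q^\varepsilon,\qquad\|L_F-A\|_2\ll Q^\varepsilon U^{1/4}.
\]
The Dirichlet polynomials $A$ and $(ZB)^2$ have lengths at most $2N$ and $(2MQ_2)^2$, so Lemma \ref{LS} gives
\[
\|A\|_2\ll\Big(1+\frac NU\Big)^{1/2},\qquad\|ZB\|_4\ll\Big(1+\frac{(MQ_2)^2}U\Big)^{1/4}.
\]
Since $U\le Q^{5/4+\eta}$, the supremum in \eqref{reduced} is
\[
\ll Q^\varepsilon\Big((U+N)^{1/2}Q_2^{1/2}+U^{3/4}+(UMQ_2)^{1/2}\Big)\ll Q^\varepsilon\big(Q^{7/8}Q_2^{1/2}+Q^{15/16}\big).
\]
Together with Lemma \ref{integral}, this proves Proposition \ref{P1}.\qed

\section{Estimates for $P_2$}\label{sec:P2}

\subsection{Complete sums}

All moduli in this section are squarefree. Put
\[
\K_q(n)=\frac1{\sqrt q}\ \sumstar_{\chi\bmod q}\epsilon_\chi^3\bar\chi(n),
\]
so that the character sum in $P_2(q)$ is $\frac12\sqrt q\,(\K_q(n)+\K_q(-n))$. The function $\K_q$ is supported on the reduced residues. By \eqref{gauss} and orthogonality,
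\begin{equation}\label{Kfacts}
\K_{uc}(n)=\K_u(\bar c^3n)\K_c(\bar u^3n),\qquad\sum_{x\bmod q}|\K_q(x)|^2\le q.
\end{equation}
The Fourier transform
\[
\widehat\K_q(h)=\sum_{x\bmod q}\K_q(x)e\Big(\frac{hx}q\Big)=\sumstar_{\chi\bmod q}\epsilon_\chi^2\chi(-h)
\]
vanishes unless $(h,q)=1$, and it satisfies $\widehat\K_{uc}(h)=\widehat\K_u(c^2h)\widehat\K_c(u^2h)$. For a prime $p\nmid h$ we have
\[
\widehat\K_p(h)=\frac{p-1}p\ \sumstar_{x\bmod p}e\Big(\frac{x-\overline{hx}}p\Big)-\frac1p,
\]
which is at most $2\sqrt p$ in absolute value by Weil's bound \cite[Theorem 11.11]{IK}. Hence
\begin{equation}\label{weil}
\widehat\K_q(h)\ll q^{1/2+\varepsilon},\qquad\widehat\K_q(0)=0\quad\text{for }q>1.
\end{equation}

We also need the correlation sums
\[
C_u(a,b)=\sum_{x\bmod u}\K_u(x)\overline{\K_u(ax)}e\Big(\frac{bx}u\Big).
\]
It is enough to bound them in mean square, and this is elementary.

\begin{lemma}\label{parseval}
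For every integer $h$,
\[
\sumstar_{c,d\bmod u}\big|C_u(c^3\bar d^3,hc^2\bar d)\big|^2\ll(h,u)u^{3+\varepsilon}.
\]
\end{lemma}

\begin{proof}
The map $(c,d)\mapsto(a,b)=(c\bar d,c^2\bar d)$ permutes the pairs of reduced residues, its inverse being $(a,b)\mapsto(b\bar a,b\bar a^2)$. The map $(a,b)\mapsto(a^3,hb)$ is at most $3^{\omega(u)}(h,u)$-to-one. Finally, Parseval's identity and \eqref{Kfacts} give
\[
\sumstar_{a\bmod u}\ \sum_{b\bmod u}|C_u(a,b)|^2=u\sumstar_{a,x\bmod u}|\K_u(x)\K_u(ax)|^2\le u^3.\qedhere
\]
\end{proof}

\subsection{A bilinear estimate}

\begin{lemma}\label{bilinear}
For $N\ge1$ and any complex numbers $a_n$,
\[
\Big(\sum_{\substack{q\in\mathcal Q\\q\sim Q}}\Big|\sum_{|n|\le N}a_n\K_q(n)\Big|\Big)^2\ll Q^\varepsilon Q_2\Big(NQ+Q^{5/2}+\frac{Q^3}{Q_2^{3/2}}\Big)\sum_{|n|\le N}|a_n|^2.
\]
\end{lemma}

\begin{proof}
Fix a Schwartz function $\Phi\ge0$ such that $\Phi\ge1$ on $[-1,1]$ and $\widehat\Phi$ is supported in $[-1,1]$. Let $q$ and $q'$ run over the squarefree integers in $[Q,2Q]$, and put
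\[
\Delta(q,q')=\sum_{n\in\mathbb Z}\Phi\Big(\frac nN\Big)\K_q(n)\overline{\K_{q'}(n)}.
\]
For suitable $\xi_q$ of absolute value $1$, the sum to be estimated is
\[
\sum_{r\sim Q_2}\sum_{|n|\le N}a_n\sum_{q\equiv0\bmod r}\xi_q\K_q(n).
\]
By Cauchy--Schwarz in $(r,n)$ and the divisor bound, it suffices to prove that
\begin{equation}\label{gram}
\sum_{(q,q')\ge Q_2}|\Delta(q,q')|\ll Q^\varepsilon\big(NQ+Q^{5/2}+Q^3Q_2^{-3/2}\big).
\end{equation}

Write $u=(q,q')$, $q=uc$ and $q'=ud$, so that $u,c,d$ are pairwise coprime. Poisson summation modulo $ucd$, \eqref{Kfacts} and the Chinese remainder theorem give
\[
\Delta(q,q')=\frac N{ucd}\sum_{h\in\mathbb Z}\widehat\Phi\Big(\frac{hN}{ucd}\Big)\,C_u(c^3\bar d^3,hc^2\bar d)\,\widehat\K_c(hu^2\bar d)\,\overline{\widehat\K_d(-hu^2\bar c)}.
\]
By \eqref{weil}, the term $h=0$ vanishes unless $q=q'$, and in that case it is $O(N)$ by \eqref{Kfacts}. These terms contribute $O(NQ)$ to \eqref{gram}.

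The remaining terms have $0<|h|\le H$, where $H=4Q^2/(uN)$. Since $u\sqrt{cd}\ge Q$, it follows from \eqref{weil} that for a given $u$ they contribute
\[
\ll\frac{NQ^\varepsilon}Q\sum_{0<|h|\le H}\ \sum_{\substack{c,d\le2Q/u\\(cd,u)=1}}\big|C_u(c^3\bar d^3,hc^2\bar d)\big|.
\]
Each of $c$ and $d$ meets a residue class modulo $u$ at most $1+2Q/u^2$ times. We apply Cauchy--Schwarz in $(c,d)$ and Lemma \ref{parseval}, and then use $\sum_{0<|h|\le H}(h,u)^{1/2}\ll Hu^\varepsilon$. The last expression is thus
\[
\ll\frac{NQ^\varepsilon}Q\cdot H\cdot\frac Qu\Big(1+\frac Q{u^2}\Big)u^{3/2}\ll Q^\varepsilon\Big(\frac{Q^2}{u^{1/2}}+\frac{Q^3}{u^{5/2}}\Big).
\]
Summing over $Q_2\le u\le2Q$ proves \eqref{gram}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $Y=Q^3/T$, and split $P_2(q)$ into the ranges $N/2<n\le N$, where $N$ is a power of $2$. In each range insert \eqref{Wdef}, with $\kappa=\varepsilon$ if $N\le Y$ and $\kappa=3/4$ if $N>Y$. The function $\gamma(s)\Gamma(-s)$ is integrable on both lines. So one range contributes
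\[
\ll Q^{1/2}\Big(\frac YN\Big)^\kappa\sup_{\Re s=\kappa}\sum_\pm\sum_{\substack{q\in\mathcal Q\\q\sim Q}}\Big|\sum_{N/2<n\le N}\frac{\overline{\beta(n)}}{\sqrt n}\Big(\frac Nn\Big)^s\K_q(\pm n)\Big|.
\]
By Lemma \ref{bilinear} and \eqref{RS}, this is
\[
\ll(QN)^\varepsilon\Big(\frac YN\Big)^\kappa\Big(Q(NQ_2)^{1/2}+Q^{7/4}Q_2^{1/2}+Q^2Q_2^{-1/4}\Big).
\]
Up to a factor $Q^\varepsilon$, the sum over $N$ is bounded by the value at $N=Y$. There the first term dominates the second, because $Y\ge Q^{3/2}$. This proves Proposition \ref{P2}, and completes the proof of Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{abs}}\label{sec:abs}

We use \S\ref{sec:mellin} with weights $|w(q)|\le1$ chosen so that $w(q)E(q)=|E(q)|$ for squarefree $q\sim Q$. Only squarefree $k$ contribute to $I(D)$. Petrow and Young \cite{PY} proved that
\[
L(\tfrac12+it,\psi)\ll\big(k(1+|t|)\big)^{1/6+\varepsilon}
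\]
for primitive $\psi$ of cube-free conductor $k$. By the Phragm\'en--Lindel\"of principle, the same bound holds at $\sigma+it$.

Extend $\rho$ to a multiplicative function supported on squarefree numbers. For squarefree $d$ we have $f(d)=\sum_{a\mid d}\prod_{p\mid a}(f(p)-1)$. Hence
\[
|S(\eta+it,\psi)|\le\sqrt k\sum_{a\le2Q}\rho(a)\Big|\sum_cw(ack)(ack)^{\sigma+it}\bar\psi(c)\Big|.
\]
For each $a$ and $\psi$ we apply the case $K=1$ of Lemma \ref{LS} to the inner sum. With \eqref{rho}, this gives
\[
\|S\|_2\ll Q^{1+\eta}\Big(1+\frac QU\Big)^{1/2}\sum_{a\le2Q}\frac{\rho(a)}{\sqrt a}\ll Q^{1+\varepsilon}\Big(1+\frac QU\Big)^{1/2}.
\]
Now Lemma \ref{integral}, \eqref{dyadic}, Cauchy--Schwarz and Lemma \ref{moments} show that
\[
\sum_{q\sim Q}\mu^2(q)|E(q)|\ll Q^{1+\varepsilon}\max_{K,U}\,(U+Q)^{1/2}(KU)^{1/6}\Big(1+\Big(\frac UK\Big)^{1/4}\Big)\ll Q^{1+\varepsilon}T^{11/12}.
\]
Since $\nu(q)\ll Q^\varepsilon$, the theorem follows on adding Proposition \ref{P2} and taking $T=Q^{18/17}Q_2^{6/17}$.\qed

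\end{document}
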